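\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.\ }}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oo}{{\cal O}}
\newcommand{\f}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\Sing}{\mathop{\rm Sing}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\lto}{\longrightarrow}

\begin{document}
\title{Exactness of reciprocity laws on algebraic surfaces and in higher dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Fix a perfect field $k$ and a normal irreducible surface $X$ over $k$ with function field $K$. A point $x$ of an irreducible curve $C\subset X$ gives one two-dimensional local field $k_i((t))((u))$ for each branch of $C$ at $x$. Two functions $f,g\in K^*$ have rank two valuations in each of these fields. Adding the determinants of these valuations, with weights $[k_i:k]$, one obtains the symbol
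$$
\nu_{x,C}(f,g)=[k(x):k]\cdot {\rm ord}_x\,\partial_C\{f,g\},
$$
where $\partial_C$ is the tame symbol along $C$ (see \cite{Pa}). Osipov \cite{Os} realized $\nu_{x,C}$ as a commutator in a central extension, and deduced from splittings of such extensions the reciprocity laws
$$
\sum_{C\ni x}\nu_{x,C}(f,g)=0, \qquad\qquad \sum_{x\in C}\nu_{x,C}(f,g)=0\quad (C\mbox{ projective}).
$$

These laws restrict the values of the symbols. We determine the values completely (corollary~\ref{surf}).

{\em Let integers $a_{x,C}$ be given, almost all equal to zero. Functions $f,g\in K^*$ with $\nu_{x,C}(f,g)=[k(x):k]\,a_{x,C}$ for all pairs $x\in C$ exist if and only if $\sum_C a_{x,C}=0$ for every $x$, and $\sum_x a_{x,C}[x]$ is the divisor of a rational function on $C$ for every $C$.}

We deduce that over the two basic kinds of fields there are no further laws with integer coefficients (theorem~\ref{uniq}).

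{\em Let $X$ be projective, and let $k$ be finite or algebraically closed. An integer valued function $w$ satisfies $\sum_{x\in C}w(x,C)\,\nu_{x,C}(f,g)=0$ for all $f,g$ if and only if $w(x,C)=a(x)+b(C)$ for some integer valued functions $a$ and $b$.}

We prove both statements in every dimension $n$. The main result, theorem~\ref{main}, describes the image of the Milnor group $K^M_{n+r}(k(X))$ under the symbols of all flags. It holds for every $r\ge0$ and every variety $X$ over a perfect field, possibly singular and not proper. A special case is an extension of Moore's theorem from curves to all dimensions (theorem~\ref{classical}).

{\em On an $n$-dimensional variety over a finite field, every finitely supported family that satisfies the Parshin reciprocity laws is the family of tame symbols of some $n+1$ rational functions.}

Finally, theorem~\ref{local} treats each $n$-dimensional local field separately, without summing over branches. It concerns the tame symbol over a finite field, and the symbol $\nu$ modulo any $m\ge1$ over an algebraically closed field. For $\nu$ with integer coefficients the corresponding statement is false (remark~\ref{indec}).

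The reciprocity laws themselves are known in great generality: for Milnor $K$-theory \cite{Ka}, through categorical central extensions \cite{OZ}, for $K$-theory spectra \cite{MY}, for the Contou-Carr\`ere symbol \cite{BGW}, and for reciprocity sheaves \cite{RS}. The kernel of a map given by iterated boundaries is studied in \cite{Sch}. For curves over finite fields the image was found by Moore \cite{Mo}, and Lenstra \cite{Le} showed that one symbol suffices. We know of no earlier description of the image in dimension at least two.

Our method is to prescribe the boundaries of an element along all prime divisors except one. The reciprocity laws then force the right symbols along the remaining divisor. The device of replacing $s$ by a prime of the form $s+tu$ comes from the theory of Mennicke symbols \cite{BMS}. A statement that a class in $H^1(X,{\cal K}_2)$ can be moved to one irreducible divisor is, as far as we recall, attributed to A.~Collino, and we claim no novelty for that case of proposition~\ref{appr}. The use of affine vanishing in section~\ref{sep} is modelled on \cite{Ja}.

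\section{Symbols of flags.}

\subsection{Boundary maps.}

Throughout, $k$ is a perfect field. A variety is an integral separated scheme of finite type over $k$, and $Z^\nu$ is the normalization of $Z$. Subvarieties are closed, and so are points unless we say otherwise.

We fix integers $r\ge0$ and $m\ge0$ and put
$$
K_q(F)=K^M_q(F)/m, \qquad M(Z)=K_{\dim Z+r}(k(Z)).
$$
Thus $m=0$ means integer coefficients. An element $\{f_1,\dots,f_q\}$ is called a pure symbol. The boundary map of a discrete valuation $v$ is normalized by
$$
\partial_v\{f_1,\dots,f_q,h\}=v(h)\{\bar f_1,\dots,\bar f_q\}\qquad\mbox{for units } f_i .
$$
If $v(h-1)>0$, then the left side is zero for arbitrary $f_i$. For a prime divisor $D\subset Z$ we put
$$
\partial_D=\sum_E N_{k(E)/k(D)}\circ\partial_E\ :\ M(Z)\lto M(D),
$$
where $E$ runs over the prime divisors of $Z^\nu$ above $D$.

We use the following facts. The first four are in \cite{Ka}, \cite{Ro}, and the last follows from weak approximation.
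\begin{itemize}
\item[(B1)] For $\alpha\in M(Z)$ we have $\partial_D\alpha=0$ for almost all $D$.
\item[(B2)] If $V\subset Z$ has codimension $2$, then $\sum_{D\supset V}\partial_V\partial_D\alpha=0$.
\item[(B3)] If $Z'\to Z$ is finite and surjective, then $\partial_D\circ N=\sum_{D'}N\circ\partial_{D'}$, where $D'$ runs over the prime divisors of $Z'$ above $D$.
\item[(B4)] If $C$ is a proper curve and $k_C=H^0(C,\oo_C)$, then $\sum_{x\in C}N_{k(x)/k_C}\partial_x=0$.
\item[(B5)] For finitely many distinct discrete valuations $v$ of a field $F$, the map $K_{q+1}(F)\to\bigoplus_v K_q(k(v))$ is surjective.
\end{itemize}

\subsection{Reciprocity laws.}

Let $X$ be a variety of dimension $n\ge1$. A flag is a sequence of subvarieties $\delta=(Z_0\subset\dots\subset Z_{n-1})$ with $\dim Z_i=i$. Its symbol is
$$
\partial_\delta=\partial_{Z_0}\partial_{Z_1}\cdots\partial_{Z_{n-1}}\ :\ M(X)\lto K_r(k(Z_0)).
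$$
By (B1) these maps define a homomorphism
$$
\Phi_X\ :\ M(X)\lto \f(X)=\bigoplus_\delta K_r(k(Z_0)).
$$
For $r=1$, $m=0$ the map $\partial_\delta$ is the tame symbol of Parshin. For $r=m=0$ we put
$$
\nu_\delta(f_1,\dots,f_n)=[k(Z_0):k]\cdot\partial_\delta\{f_1,\dots,f_n\}.
$$
On a surface this is $\nu_{x,C}$.

For $\sigma\in\f(X)$ and a prime divisor $D$, let $\sigma_D\in\f(D)$ be the part of $\sigma$ on the flags with $Z_{n-1}=D$ (here $n\ge2$). Similarly, a partial flag $\epsilon=(Z_1\subset\dots\subset Z_{n-1})$ gives $\sigma_\epsilon\in\f(Z_1)$ and a map $\partial_\epsilon:M(X)\to M(Z_1)$. For $n=1$ we take $\epsilon$ empty and $Z_1=X$.

\begin{defin}
The reciprocity laws for $\sigma\in\f(X)$ are the following conditions.
\begin{itemize}
\item[$(R_0)$] $\sum_{x\in Z_1}N_{k(x)/k_{Z_1}}\sigma_\epsilon(x)=0$ for every $\epsilon$ with proper $Z_1$.
\item[$(R_i)$] For $1\le i\le n-1$: $\sum_{Z_i}\sigma(Z_0,\dots,Z_{n-1})=0$ whenever all members of the flag other than $Z_i$ are fixed.
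\end{itemize}
\end{defin}

By (B2) and (B4), the families $\Phi_X(\alpha)$ satisfy all these laws.

\begin{lemma}\label{rigid}
Let $n\ge2$ and let $\sigma$ satisfy $(R_{n-1})$. If $\sigma_D=0$ for all prime divisors $D$ with at most one exception, then $\sigma=0$.
\end{lemma}
\begin{proof}
Each sum in $(R_{n-1})$ has at most one non-zero term, and each value of $\sigma$ occurs in one of these sums.
\end{proof}

\subsection{Norm subgroups.}

On a singular variety the map $\partial_D$ need not be surjective. The next notion keeps track of its image.

\begin{defin}
A norm subgroup of $M(X)$ is a subgroup of the form
$$
B=\sum_{j=1}^l N_{L_j/k(X)}K_{n+r}(L_j),
$$
where $l\ge1$ and the $L_j$ are finite extensions of $k(X)$.
\end{defin}

\begin{lemma}\label{norm}
Let $B$ be a norm subgroup.
\begin{enumerate}
\item The extensions $L_j$ can be chosen separable.
\item For a prime divisor $D\subset X$, the group $\partial_DB$ is the norm subgroup of $M(D)$ defined by the fields $k(E)$. Here $E$ runs over the prime divisors above $D$ on the normalizations of $X$ in the fields $L_j$.
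\end{enumerate}
\end{lemma}
\begin{proof}
Item 2 follows from (B3) and (B5).

For item 1, let $F$ be a function field of transcendence degree $n$ over $k$, of characteristic $p$. It is enough to show that $N:K_q(F')\to K_q(F)$ is surjective when $F'/F$ is purely inseparable of degree $p$ and $q\ge n$. The image contains $pK_q(F)$. Since $k$ is perfect, $[F^{1/p}:F]=p^n$.

Take $\xi=\{a_1,\dots,a_q\}$ and put $b_i=a_i^{1/p}$. The field $F''=F(b_1,\dots,b_q)$ has degree $p^e$ over $F$ with $e\le n$. After reordering, $F''=F(b_1,\dots,b_e)$. The projection formula, applied $e$ times, gives
$$
\xi=N_{F''/F}\{b_1,\dots,b_e,a_{e+1},\dots,a_q\}.
$$
If $e<q$, then $a_q=b_q^p$ shows that $\xi\in pK_q(F)$. If $e=q$, then $F''=F^{1/p}\supset F'$. In both cases $\xi$ is a norm from $F'$.
\end{proof}

\section{Approximation outside one divisor.}

In this section $P$ is a normal projective variety of dimension $n\ge2$ with function field $K$. The valuation of a prime divisor $D$ is denoted by $v_D$.

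\subsection{An auxiliary function.}

\begin{lemma}\label{func}
Every finite set $S$ of prime divisors of $P$ is contained in a finite set $S'$ of prime divisors with the following property. For any finite set $T$ of prime divisors disjoint from $S'$, there are $h\in K^*$ and a prime divisor $Y$ such that for all $D\ne Y$
$$
v_D(h)=1\ \mbox{ if } D\in S,\qquad v_D(h)=0\ \mbox{ if } D\notin S',\qquad v_D(h-1)>0\ \mbox{ if } D\in T .
$$
\end{lemma}
\begin{proof}
After replacing $k$ by $H^0(P,\oo_P)$, the variety $P$ is geometrically integral. Let $\LL$ be a high power of an ample sheaf. It is very ample and has non-zero sections $s,s_0$ such that each $D\in S$ has multiplicity $1$ in $\dv s$ and multiplicity $0$ in $\dv s_0$. Let $S'$ be the set of components of $\dv(ss_0)$.

Given $T$, choose $a\ge1$ and a non-zero $t\in H^0(P,\LL^a)$ that vanishes on every member of $T$ and on no member of $S'$. We will find $b\ge1$ and $u\in H^0(P,\LL^b)$ such that the zero set $Y$ of
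$$
g=ss_0^{a+b-1}+tu
$$
is irreducible. Then $h=ss_0^{a+b-1}/g$ has the required properties. Note that $g$ vanishes on no component of $\dv t$, whatever $u$ is.

Let $k$ be infinite, and take $b=1$. The linear system spanned by $ss_0^a$ and $tH^0(P,\LL)$ embeds the open set $t\ne0$. By Bertini's theorem \cite[Th.~6.3]{Jo}, its general member is irreducible on this open set, and hence on $P$.

Let $k$ be finite. The set $W=\Sing P\cup\{t=ss_0=0\}$ has codimension at least $2$. By \cite[Th.~1.2]{Po1}, there is a hypersurface that meets a given smooth quasi-projective scheme transversally and misses finitely many given points outside it. We apply this $n-1$ times, each time missing a point on every component of what remains of $W$. The result is a smooth curve $\Gamma$, disjoint from $W$, which is the intersection of $P$ with $n-1$ hypersurfaces. It is geometrically connected \cite[Th.~7.1]{Jo}, and it meets every prime divisor of $P$. Since $\Gamma\cap W=\emptyset$, the sections $t$ and $ss_0$ are non-zero on $\Gamma$ and have no common zero there.

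Put ${\mathfrak m}=\dv(t|_\Gamma)$ and $e=ss_0^{a+b-1}|_\Gamma$. By class field theory and the Chebotarev theorem, every ray class modulo $\mathfrak m$ of sufficiently large degree contains a closed point (see \cite[ch.~9]{Rn}). So for large $b$ there is $\phi\in k(\Gamma)^*$ such that $\phi\equiv1 \bmod \mathfrak m$ and $\dv(\phi e)$ is one point $z$ with multiplicity one. Then $(\phi-1)e/t$ is a regular section of $\LL^b|_\Gamma$. For large $b$ it lifts to $u\in H^0(P,\LL^b)$, and then $g|_\Gamma=\phi e$.

Every component of $\dv g$ meets $\Gamma$, and therefore passes through $z$. But $P$ is regular at $z$ and $g$ vanishes there to order one. So there is only one component.
\end{proof}

\subsection{Prescribed boundaries.}

By a place of a finite extension $L/K$ we mean a discrete valuation of $L$ above some $v_D$.

\begin{prop}\label{appr}
Let $L_1,\dots,L_l$ be finite separable extensions of $K$, and let $q\ge1$. Suppose that for each $j$ and each place $w$ of $L_j$ an element $\gamma_{j,w}\in K_q(k(w))$ is given, and that almost all of them are zero. Then there are a prime divisor $Y\subset P$ and elements $\alpha_j\in K_{q+1}(L_j)$ such that
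$$
\partial_w\alpha_j=\gamma_{j,w}\qquad\mbox{for all $j$ and all $w$ not above } Y .
$$
If $l=1$, $L_1=K$ and all $\gamma_{1,w}$ are pure symbols, then $\alpha_1$ can be chosen to be a pure symbol.
\end{prop}
\begin{proof}
We make two reductions, neither of which is needed in the situation of the last sentence. First, only finitely many places are ramified over $K$. By (B5) we can subtract the boundaries of suitable elements of $K_{q+1}(L_j)$ and assume that $\gamma_{j,w}=0$ at these places. Second, we write each family $(\gamma_{j,w})_w$ as a finite sum of families of pure symbols, and repeat $L_j$ in the list accordingly. So we may assume that every $\gamma_{j,w}$ is a pure symbol, where $0=\{1,\dots,1\}$.

Let $S$ be the set of divisors below the places with $\gamma_{j,w}\ne0$, and take $S'$ from lemma~\ref{func}. By weak approximation there are $f_{j,1},\dots,f_{j,q}\in L_j^*$ which are units at every place $w$ above $S'$ and satisfy $\{\bar f_{j,1},\dots,\bar f_{j,q}\}=\gamma_{j,w}$ there. Let $T$ be the set of divisors below the zeros and poles of all the $f_{j,i}$. It is disjoint from $S'$. Take $h$ and $Y$ from lemma~\ref{func}, and put
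$$
\alpha_j=\{f_{j,1},\dots,f_{j,q},h\}.
$$
Let $w$ lie above $D\ne Y$. There are three cases.
\begin{enumerate}
\item $D\in S'$. Then $\partial_w\alpha_j=w(h)\gamma_{j,w}$. If $\gamma_{j,w}\ne0$, then $D\in S$ and $w$ is unramified, so $w(h)=1$.
\item $D\in T$. Then $w(h-1)>0$, so $\partial_w\alpha_j=0=\gamma_{j,w}$.
\item $D\notin S'\cup T$. Then all entries of $\alpha_j$ are units, so $\partial_w\alpha_j=0=\gamma_{j,w}$.
\end{enumerate}
\end{proof}

\section{Exactness of the reciprocity laws.}

\subsection{Varieties of any dimension.}

For any variety $X$, the theorems of Nagata and Chow give a normal projective variety $P$ with a birational morphism to a compactification of $X^\nu$. Every prime divisor of $X^\nu$ defines a prime divisor of $P$ with the same valuation. We apply proposition~\ref{appr} to $X$ by way of $P$, prescribing zero at all places that do not lie above a divisor of $X^\nu$.

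\begin{prop}\label{pure}
Suppose that $r=0$, or that $r=1$ and $k$ is finite. Then for every $\alpha\in M(X)$ there is a pure symbol $\alpha'$ with $\Phi_X(\alpha')=\Phi_X(\alpha)$.
\end{prop}
\begin{proof}
For $n=1$ every element of $M(X)$ is a pure symbol. This is clear for $r=0$, and it is Lenstra's theorem \cite{Le} for $r=1$.

Let $n\ge2$. By induction, for each prime divisor $E$ of $X^\nu$ there is a pure symbol $\gamma_E$ with $\Phi_E(\gamma_E)=\Phi_E(\partial_E\alpha)$, and we can take almost all of them to be zero. Proposition~\ref{appr} gives a pure symbol $\alpha'$ with $\partial_E\alpha'=\gamma_E$ for all $E$ with at most one exception.

If $E$ lies above $D\subset X$, then by repeated use of (B3) the norm $M(E)\to M(D)$ sends $\ker\Phi_E$ to $\ker\Phi_D$. Hence $\Phi_X(\alpha-\alpha')_D=0$ for all $D$ with at most one exception, and lemma~\ref{rigid} applies.
\end{proof}

\begin{Th}\label{main}
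Let $X$ be a variety of dimension $n\ge1$ over a perfect field, and let $r,m\ge0$. A family $\sigma\in\f(X)$ belongs to the image of $\Phi_X$ if and only if it satisfies $(R_1),\dots,(R_{n-1})$ and the condition
\begin{itemize}
\item[$(C)$] $\sigma_\epsilon\in\Phi_{Z_1}(\partial_\epsilon M(X))$ for every $\epsilon=(Z_1\subset\dots\subset Z_{n-1})$.
\end{itemize}
If $r=0$, or if $r=1$ and $k$ is finite, then such a family is the image of a pure symbol.
\end{Th}
\begin{proof}
Necessity is clear, and the last sentence is proposition~\ref{pure}. For sufficiency we prove a more general statement by induction on $n$.

{\em Let $B\subset M(X)$ be a norm subgroup. If $\sigma$ satisfies $(R_1),\dots,(R_{n-1})$ and $\sigma_\epsilon\in\Phi_{Z_1}(\partial_\epsilon B)$ for all $\epsilon$, then $\sigma\in\Phi_X(B)$.}

For $n=1$ this is a tautology. Let $n\ge2$. By lemma~\ref{norm}, the group $B$ is defined by separable extensions $L_1,\dots,L_l$, and each $\partial_DB$ is a norm subgroup of $M(D)$. The family $\sigma_D$ satisfies the hypotheses for $D$ and $\partial_DB$. So $\sigma_D=\Phi_D(\beta_D)$ for some $\beta_D\in\partial_DB$, and we take $\beta_D=0$ when $\sigma_D=0$. By lemma~\ref{norm} we can write
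$$
\beta_D=\sum_j\sum_{w}N_{k(w)/k(D)}\gamma_{j,w},\qquad \gamma_{j,w}\in K_{n+r-1}(k(w)),
$$
where $w$ runs over the places of $L_j$ above $D$. We take these $\gamma_{j,w}$ to be zero when $\beta_D=0$.

Since $n+r-1\ge1$, proposition~\ref{appr} applies and gives elements $\alpha_j$. Put $\alpha=\sum_jN_{L_j/k(X)}\alpha_j\in B$. By (B3), $\partial_D\alpha=\beta_D$ for all $D$ with at most one exception. The family $\sigma-\Phi_X(\alpha)$ satisfies $(R_{n-1})$, so it is zero by lemma~\ref{rigid}.
\end{proof}

\begin{nt}{\em
Condition $(C)$ is a statement about curves. By lemma~\ref{norm}, the group $\partial_\epsilon M(X)$ is generated by the norms from the function fields of the branches of $\epsilon$. These are the finitely many curves above $Z_1$ obtained by successive normalization along $\epsilon$. Put $Z_n=X$. If $Z_{i+1}$ is regular at the generic point of $Z_i$ for $1\le i\le n-1$, then $\partial_\epsilon$ is surjective. For $r=m=0$ the condition then says that $\sigma_\epsilon$ is the divisor of a rational function on $Z_1$.
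}\end{nt}

\subsection{Surfaces.}

\begin{cons}\label{surf}
Let $X$ be a normal surface over a perfect field. Then the sequence
$$
K_2^M(k(X))\stackrel{\Phi_X}{\lto}\bigoplus_{x\in C}\Z\lto Z_0(X)\oplus\bigoplus_C CH_0(C)\lto CH_0(X)\lto0
$$
is exact, and every element in the image of $\Phi_X$ comes from one symbol $\{f,g\}$. Here $Z_0(X)$ is the group of zero-cycles. The second map sends $(a_{x,C})$ to the cycle $\sum_{x,C} a_{x,C}[x]$ and the classes of the cycles $\sum_xa_{x,C}[x]$. The third map is $(z,(c_C))\mapsto z-\sum_C c_C$.
\end{cons}
\begin{proof}
The assertions about $\Phi_X$ are theorem~\ref{main} with $r=m=0$, and the third map is clearly surjective. Suppose that $(z,(c_C))$ goes to zero. Represent each $c_C$ by a cycle $z_C$ on $C$, almost all of them zero. Then $z-\sum z_C=\sum_C\dv f_C$ for some $f_C\in k(C)^*$, almost all equal to $1$. The cycles $z_C+\dv f_C$ form a preimage.
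\end{proof}

\section{Finite and algebraically closed fields.}

\subsection{Moore's theorem in higher dimensions.}

For a smooth projective curve $C$ over a finite field, Moore's theorem \cite{Mo} (see also \cite[\S16]{Mi}) is the exactness of
\begin{equation}\label{moore}
K_2^M(k(C))\lto\bigoplus_{x\in C}k(x)^*\stackrel{N}{\lto}k_C^*\lto1 .
\end{equation}

\begin{lemma}\label{lift}
Let $k$ be finite, $r=1$ and $m=0$. Let $C'\to C$ be a finite surjective morphism of proper curves. Then every family on $C$ satisfying $(R_0)$ is the image under the norm maps of a family on $C'$ satisfying $(R_0)$.
\end{lemma}
\begin{proof}
Let $G={\rm Gal}(\bar k/k)$. Let $\mathbb T$ be the projective limit, under norms, of the groups $k'^*$ for finite $k'\subset\bar k$. The functor $A\mapsto A^\sharp=(A\otimes\mathbb T)_G$ on $G$-modules is right exact. It sends the permutation module $\Z[\Hom_k(k',\bar k)]$ to $k'^*$, and it sends restriction of embeddings to the norm map.

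Let $A(C)$ be the group of zero-cycles on $C_{\bar k}$ of degree zero on each connected component. The set of connected components is $\Hom_k(k_C,\bar k)$. By right exactness, the image of $A(C)^\sharp$ in $\bigoplus_xk(x)^*$ is the group of families satisfying $(R_0)$. The same holds for $C'$.

The group $A(C)$ is generated by differences of two points on one irreducible component of $C_{\bar k}$, and such differences lift to $A(C')$. So $A(C')\to A(C)$ is surjective, and hence so is $A(C')^\sharp\to A(C)^\sharp$.
\end{proof}

\begin{Th}\label{classical}
Let $X$ be a variety of dimension $n\ge1$, and let $\sigma\in\f(X)$ satisfy $(R_0),\dots,(R_{n-1})$.
\begin{enumerate}
\item If $k$ is finite, $r=1$ and $m=0$, then $\sigma=\Phi_X\{f_0,\dots,f_n\}$ for some $f_i\in k(X)^*$.
\item If $k$ is algebraically closed, $r=0$ and $m\ge1$, then $\sigma=\Phi_X\{f_1,\dots,f_n\}$ for some $f_i\in k(X)^*$.
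\item If $k$ is finite and $r=m=0$, then a positive multiple of $\sigma$ has the form $\Phi_X\{f_1,\dots,f_n\}$.
\end{enumerate}
\end{Th}
\begin{proof}
We check condition $(C)$ of theorem~\ref{main}. Fix $\epsilon$ and put $C=Z_1$. By lemma~\ref{norm}, the group $\partial_\epsilon M(X)$ contains the norms from some finite extension $L/k(C)$. Let $C'$ be the normalization of $C$ in $L$, and let $\bar C'$ be its smooth completion. By (B3), it is enough to find an element of $\Phi_{\bar C'}(M(\bar C'))$ whose part on $C'$ maps to $\sigma_\epsilon$.

1. If $C$ is proper, we use lemma~\ref{lift} and (\ref{moore}). Otherwise we lift $\sigma_\epsilon$ to $C'$, using that norms of finite fields are surjective. Then we choose the value at a point of $\bar C'\setminus C'$ so that $(R_0)$ holds on $\bar C'$, and apply (\ref{moore}).

2. We lift $\sigma_\epsilon$ to a divisor on $\bar C'$ of degree zero modulo $m$, using a point at infinity if $C$ is not proper. This divisor is principal modulo $m$, because ${\rm Pic}^0(\bar C')$ is divisible.

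3. In the same way a multiple of $\sigma_\epsilon$ lifts to a divisor of degree zero on $\bar C'$, and ${\rm Pic}^0(\bar C')$ is finite. Only finitely many $\sigma_\epsilon$ are non-zero, so one multiple serves for all $\epsilon$.
\end{proof}

\subsection{Uniqueness of reciprocity laws.}

In this subsection $X$ is projective and $r=m=0$. Let $\Delta(X)$ be the simplicial complex of chains of subvarieties of $X$ other than $X$ itself. Its simplices of top dimension $n-1$ are the flags. The next lemma is an analogue of the Solomon--Tits theorem.

\begin{lemma}\label{tits}
\begin{enumerate}
\item If $n\ge2$, then every closed subset $W\subset X$ of codimension at least $2$ lies in infinitely many prime divisors.
\item $\widetilde H_i(\Delta(X),\Z)=0$ for $i\le n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_1$ be an irreducible component of $X_{\bar k}$. By Bertini's theorem, a general hypersurface of large degree through the preimage of $W$ cuts $X_1$ in an irreducible divisor. The images of these divisors in $X$ prove item 1.

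Item 2 is clear for $n=1$. For $n\ge2$, let $\Delta'$ be the subcomplex spanned by the subvarieties of codimension at least $2$. By induction,
$$
H_i(\Delta(X),\Delta')=\bigoplus_D\widetilde H_{i-1}(\Delta(D))=0\qquad\mbox{for } i\le n-2 .
$$
So in these degrees every class comes from $\Delta'$. By item 1, every finite subcomplex of $\Delta'$ lies in a cone in $\Delta(X)$ whose vertex is a prime divisor.
\end{proof}

\begin{Th}\label{uniq}
Let $X$ be a projective variety of dimension $n\ge1$ and let $A$ be an abelian group. Suppose either that $k$ is algebraically closed and $A$ has no non-zero divisible subgroup, or that $k$ is finite and $A$ is torsion-free. A function $w$ from the set of flags to $A$ satisfies
$$
\sum_\delta\nu_\delta(f_1,\dots,f_n)\,w(\delta)=0\qquad\mbox{for all } f_1,\dots,f_n\in k(X)^*
$$
if and only if there are $A$-valued functions $a_i$ on partial flags such that
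$$
w(Z_0,\dots,Z_{n-1})=\sum_{i=0}^{n-1}a_i(Z_0,\dots,\widehat{Z_i},\dots,Z_{n-1}).
$$
\end{Th}
\begin{proof}
Let ${\cal Z}$ be the group of reduced $(n-1)$-cycles of $\Delta(X)$. A family $\sigma$ satisfies $(R_0),\dots,(R_{n-1})$ exactly when the chain $\sum_\delta[k(Z_0):k]\,\sigma(\delta)\,\delta$ belongs to ${\cal Z}$. So the chains $\sum_\delta\nu_\delta(f_1,\dots,f_n)\,\delta$ generate a subgroup $I\subset{\cal Z}$. The first condition of the theorem says that $w$ vanishes on $I$, and the second says that $w$ is a coboundary. Hence the second implies the first.

Suppose that $w(I)=0$. If $k$ is algebraically closed, then item 2 of theorem~\ref{classical} shows that any $z\in\cal Z$ is congruent to an element of $I$ modulo any given positive integer. The difference divided by this integer is again a cycle, so ${\cal Z}/I$ is divisible. If $k$ is finite, then a multiple of any $z\in\cal Z$ comes from a family $\sigma$ as above. So ${\cal Z}/I$ is a torsion group, by item 3 of theorem~\ref{classical}.

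In both cases $w({\cal Z})=0$, so $w$ factors through the group of boundaries of dimension $n-2$. By lemma~\ref{tits} this is the group of all $(n-2)$-cycles, which is a direct summand of the group of $(n-2)$-chains. Therefore $w$ is a coboundary.
\end{proof}

\begin{nt}{\em
Central extensions of $SL(k(X))$ by $A$ correspond to homomorphisms $K_2(k(X))\to A$, see \cite[\S5]{Mi}. Under the hypotheses of theorem~\ref{uniq}, the extension given on a surface by $\sum w(x,C)\nu_{x,C}$ therefore splits if and only if $w(x,C)=a(x)+b(C)$.
}\end{nt}

\begin{nt}{\em
In theorem~\ref{main} one cannot replace $(C)$ by $(R_0)$. Let $X$ be projective, and let $z$ be a zero-cycle of degree zero on a curve $Z_1\subset X$ which is not the divisor of a function. Include $Z_1$ in a partial flag $\epsilon$. A family on $Z_i$ satisfying all the laws extends to such a family on $Z_{i+1}$. Indeed, by lemma~\ref{tits} some prime divisor $Y\ne Z_i$ of $Z_{i+1}$ contains all subvarieties occurring in its support, and we put the opposite family on $Y$. In this way we get $\sigma\in\f(X)$ that satisfies $(R_0),\dots,(R_{n-1})$ and has $\sigma_\epsilon=z$. It is not in the image of $\Phi_X$.
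}\end{nt}

\section{Reciprocity laws for separate local fields.}\label{sep}

The symbol of a flag is a sum over its branches. We now prescribe the symbol of each branch. In this section one of the following holds:
\begin{itemize}
\item[(I)] $k$ is algebraically closed, $r=0$, and $m\ge1$ is arbitrary;
\item[(II)] $k$ is finite of characteristic $p$, $r=1$ and $m=0$.
\end{itemize}

\subsection{Chains of valuations.}

Let $F$ be a function field of transcendence degree $n$ over $k$. A discrete valuation of $F/k$ is divisorial if its residue field has transcendence degree $n-1$. A chain of $F$ is a sequence $c=(v_1,\dots,v_n)$, where $v_1$ is a divisorial valuation of $F$ and $v_{i+1}$ is a divisorial valuation of $k(v_i)$. It defines an $n$-dimensional local field, with last residue field $k(c)$ and symbol
$$
\partial_c=\partial_{v_n}\cdots\partial_{v_1}\ :\ K_{n+r}(F)\lto K_r(k(c)).
$$
In case (II) the target is the group of roots of unity of this local field. A chain of a finite extension of $F$ restricts to a chain of $F$.

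Let $X$ be a variety with function field $F$. We say that $c$ lies on $X$ if $v_1=v_D$ for a prime divisor $D$ of $X^\nu$ and $(v_2,\dots,v_n)$ lies on $D$. The empty chain lies on a point. The chains lying on $X$ are the branches of the flags of $X$.

\begin{lemma}\label{lies}
Let $X'\to X$ be proper, surjective and generically finite. If a chain $c'$ of $k(X')$ restricts to a chain lying on $X$, then $c'$ lies on $X'$.
\end{lemma}
\begin{proof}
By properness the first valuation of $c'$ has a centre $D'$ on $X'^\nu$. It maps onto a prime divisor $D$ of $X^\nu$, so it is a prime divisor. We apply induction to $D'\to D$.
\end{proof}

Let $P$ be a normal projective model of $F$, let $V\subset P$ have codimension $2$, and let $c_0$ be a chain of $k(V)$. We say that $c=(v_D,v_{V'},c')$ passes through $(V,c_0)$ if $D\supset V$ is a prime divisor of $P$, $V'$ is a prime divisor of $D^\nu$ above $V$, and $c'$ restricts to $c_0$.

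\begin{defin}
Consider a function $c\mapsto\sigma(c)\in K_r(k(c))$ on the chains of $F$. For $n=1$ we call it reciprocal if it has finite support and satisfies $(R_0)$ on the smooth projective model of $F$. For $n\ge2$ we call it reciprocal if $\sigma(v,\cdot)$ is reciprocal for every divisorial $v$, and on every normal projective model $P$ the following hold:
\begin{enumerate}
\item $\sigma(v_D,\cdot)=0$ for almost all prime divisors $D$;
\item for every $(V,c_0)$ we have $\sum_cN_{k(c)/k(c_0)}\sigma(c)=0$, where $c$ runs over the chains passing through $(V,c_0)$.
\end{enumerate}
\end{defin}

By (B1)--(B4), the function $c\mapsto\partial_c\alpha$ is reciprocal for every $\alpha\in K_{n+r}(F)$.

\subsection{Approximation outside a hypersurface section.}

Let $P\subset\mathbb P^N$ be a normal projective variety of dimension $n\ge2$. In case (I) we call every element of a group $M(Z)$ admissible. In case (II) we call an element admissible if it has finite order prime to $p$.

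\begin{prop}\label{affine}
Let admissible elements $\beta_D\in M(D)$ be given for the prime divisors of $P$, almost all zero. Then there is a closed set $W\supset\Sing P$ of codimension at least $2$ with the following property. For every hypersurface section $Y\supset W$ there is an admissible $\alpha\in M(P)$ such that $\partial_D\alpha=\beta_D$ for all $D\not\subset Y$.
\end{prop}
\begin{proof}
Put $\Lambda=\Z/m$ in case (I) and $\Lambda=\bigoplus_{\ell\ne p}\Q_\ell/\Z_\ell$ in case (II). We use motivic cohomology, that is, higher Chow groups. For a field $F$ we have $H^q(F,\Z(q))=K_q^M(F)$, see \cite{To}. So $H^d(k(Z),\Lambda(d+r))$ maps onto the admissible elements of $M(Z)$, where $d=\dim Z$. In case (I) this map is an isomorphism, and in case (II) it is the Bockstein map. It takes the connecting maps of localization sequences to the maps $\partial_v$, up to sign \cite[Lemma~3.2]{GL}.

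Let $\Sigma$ be the union of the divisors with $\beta_D\ne0$. Choose $W$ so that $P\setminus W$ and $\Sigma\setminus W$ are smooth and the $\beta_D$ come from a class in $H^{n-1}(\Sigma\setminus W,\Lambda(n-1+r))$. Then $U=P\setminus Y$ is smooth and affine. The localization sequence \cite{Bl} reads
$$
H^n(U\setminus\Sigma,\Lambda(n+r))\to H^{n-1}(U\cap\Sigma,\Lambda(n-1+r))\to H^{n+1}(U,\Lambda(n+r)).
$$
It remains to show that the last group is zero.

In case (I) this group is $CH_0(U,n-1;\Z/m)$. By the theorem of Suslin and Geisser \cite{Ge}, valid for every $m$, it is dual to the \'etale group $H^{n-1}_c(U,\Z/m)$. To prove that $H^{n-1}_c(U,\Z/m)=0$ we may assume that $m$ is prime. If $m$ is invertible in $k$, we use Poincar\'e duality and Artin's vanishing theorem.

If $m$ is the characteristic, put ${\cal I}=\oo_P(-Y)$ and let $j:U\to P$ be the inclusion. There is an exact sequence of \'etale sheaves
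$$
0\lto j_!\Z/m\lto{\cal I}\stackrel{1-Fr}{\lto}{\cal I}\lto0 .
$$
By Grothendieck duality, the finite-dimensional spaces $H^i(P,{\cal I}^e)$ are dual to the terms of a direct system with limit $H^{n-i}(U,\omega_U)$. For $i<n$ this limit is zero, so $H^i(P,{\cal I}^e)\to H^i(P,{\cal I})$ is zero for large $e$. A high power of $Fr$ factors through this map. Hence $1-Fr$ is bijective on $H^i(P,{\cal I})$, and $H_c^i(U,\Z/m)=0$, for $i<n$.

In case (II) the group $H^{n+1}(U,\Lambda(n+1))$ equals its \'etale version, by the Beilinson--Lichtenbaum theorem \cite{Vo}. Artin's theorem gives the vanishing of the cohomology of $U_{\bar k}$ above degree $n$. So the $\ell$-part of our group is the group of Frobenius coinvariants of $H^n(U_{\bar k},\Q_\ell/\Z_\ell(n+1))$. By the same vanishing, the latter module is a quotient of $H^n(U_{\bar k},\Q_\ell(n+1))$. This space has weights at most $-2$, see \cite{De}, so the coinvariants are zero.
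\end{proof}

\begin{lemma}\label{reg}
Let $W\subset P$ be closed of codimension at least $2$, with $W\supset\Sing P$. There is a hypersurface section $Y\supset W$ which is regular at the generic point of every subvariety $V\subset Y$ that has codimension $2$ in $P$ and is not contained in $\Sing P$.
\end{lemma}
\begin{proof}
We give $W$ the reduced structure and consider forms of large degree vanishing on $W$. It is enough to arrange that $Y\setminus W$ is smooth, and that the form vanishes only to order one along each of the finitely many $V$ as above that lie in $W$. Over an algebraically closed field a general form has both properties.

Over a finite field we use \cite[Th.~1.1]{Po2}. If $U$ is smooth and quasi-projective, and $U\cap W$ is empty or smooth of dimension less than $\frac12\dim U$, then the forms that cut $U$ transversally have positive density among those vanishing on $W$. For $n=2$ we take $U=P\setminus\Sing P$. For $n\ge3$ we take $U=P\setminus W$. In this case $\dim V>0$, so the forms vanishing to order two along $V$ form a subspace whose codimension tends to infinity with the degree. They have density zero.
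\end{proof}

\subsection{The theorem for chains.}

\begin{Th}\label{local}
Suppose that {\rm (I)} or {\rm (II)} holds. Let $X$ be a projective variety of dimension $n\ge1$, and let $\sigma$ be a reciprocal function on the chains of $k(X)$. Then there is an admissible $\alpha\in M(X)$ such that $\partial_c\alpha=\sigma(c)$ for every chain $c$ lying on $X$.
\end{Th}
\begin{proof}
We may assume that $X$ is normal. Let $n=1$. In case (I) we use that ${\rm Pic}^0(X)$ is divisible. In case (II) we use (\ref{moore}). The group $K_2^M(k(X))$ is a torsion group \cite{BT}, and we can replace $\alpha$ by its part of order prime to $p$.

Let $n\ge2$. There are finitely many singular scheme points of codimension $2$ on $X$. By Lipman's theorem \cite{Li}, their local rings are resolved by repeatedly blowing up singular points and normalizing. Blowing up the closures of these centres, we get a birational morphism $\rho:P\to X$, where $P$ is normal and projective and $\rho(\Sing P)$ has codimension at least $3$.

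By induction, for each prime divisor $D\subset P$ there is an admissible $\beta_D$ with $\partial_{c'}\beta_D=\sigma(v_D,c')$ for all $c'$ lying on $D$. We can take almost all $\beta_D$ to be zero. Take $W$ from proposition~\ref{affine}, then $Y$ from lemma~\ref{reg}, and then $\alpha$ from proposition~\ref{affine}. The function $\tau(c)=\sigma(c)-\partial_c\alpha$ is reciprocal. It vanishes on every chain that lies on $P$ and begins with a divisor not contained in $Y$.

Let $c$ lie on $X$. By lemma~\ref{lies} it lies on $P$, so $c=(v_D,v_{V'},c')$, where $V'\subset D^\nu$ lies above some $V\subset D$. We may assume that $D\subset Y$. Since $c$ lies on $X$, the subvariety $\rho(V)$ has codimension $2$. Hence $V\not\subset\Sing P$, and $Y$ is regular at the generic point of $V$. It follows that $D$ is the only component of $Y$ through $V$, that $V'$ is the only divisor of $D^\nu$ above $V$, and that $k(V')=k(V)$.

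Thus $c$ is the only chain through $(V,c')$ that begins with a component of $Y$. The other chains through $(V,c')$ lie on $P$ by lemma~\ref{lies}, so $\tau$ vanishes on them. The reciprocity law at $(V,c')$ now gives $\tau(c)=0$.
\end{proof}

In general this proof uses reciprocity laws on blow-ups, and we do not claim that the laws on $X$ alone suffice. For a smooth surface we have $P=X$, and only the chains and laws on $X$ are used. This gives the following corollary.

\begin{cons}
Let $X$ be a smooth projective surface. If $k$ is finite, then the sequence
$$
K_3^M(k(X))\lto\bigoplus_C\bigoplus_{y\in C^\nu}k(y)^*\lto\bigoplus_{x\in X}k(x)^*\oplus\bigoplus_Ck_{C^\nu}^*
$$
is exact. If $k$ is algebraically closed, then for every $m\ge1$ the sequence
$$
K_2^M(k(X))\lto\bigoplus_C\bigoplus_{y\in C^\nu}\Z/m\lto\bigoplus_{x\in X}\Z/m\oplus\bigoplus_C\Z/m
$$
is exact.
\end{cons}

\begin{nt}\label{indec}{\em
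The second sequence has no analogue with integer coefficients, even if the degree on $C^\nu$ is replaced by the class in ${\rm Pic}(C^\nu)$. Indeed, a family of principal divisors $\dv f_C$ on the curves $C^\nu$ determines the functions $f_C$ up to constants. So the middle homology of that sequence is the quotient of $H^1(X,{\cal K}_2)$ by the image of ${\rm Pic}(X)\otimes k^*$. This quotient is non-zero for some complex surfaces \cite{MS}. Thus the summation over branches in the definition of $\nu_{x,C}$ is needed for the exactness in corollary~\ref{surf}.
}\end{nt}

\end{document}
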